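\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}

\title{Routing permutations on a de Bruijn graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d(k,n)$ be the number of steps needed to route every permutation of the vertices of the de Bruijn graph $DB_n(k)$ without collisions. This is the least number of stages at which the $k$-ary shuffle-exchange network is rearrangeable. The shuffle-exchange conjecture predicted $d(k,n)=2n-1$, while the classical upper bounds are $3n-O(1)$. Chojecki recently disproved the conjecture for $n=3$, and asked whether $d(k,n)=3n-3$ for all $k\ge3$. We prove that $d(k,n)\le\lceil 7n/3\rceil+4$ for every $n\ge12$ and all sufficiently large $k$. This lowers the leading constant $3$ and answers Chojecki's question in the negative.
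\end{abstract}

\maketitle

\section{Introduction}

The de Bruijn graph $DB_n(k)$ has the words of length $n$ over $\zz_k$ as vertices, and an edge from $x_1\cdots x_n$ to each word $x_2\cdots x_nx_{n+1}$. Call a permutation of its vertices a \emph{shift} if it moves every vertex along an edge. Since $DB_n(k)$ is the directed line graph of $DB_{n-1}(k)$, a shift amounts to a matching of the incoming and outgoing edges at each vertex of $DB_{n-1}(k)$.

The shifts with a single cycle are the de Bruijn sequences. Bidkhori and Kishore \cite{BK} enumerated them bijectively, as an application of their bijection for the spanning trees of a line graph. We study products of shifts. Let $d(k,n)$ be the least $L$ such that every permutation of $\zz_k^n$ is a product of $L$ shifts. A shift is one stage of the shuffle-exchange network, so $d(k,n)$ is the number of stages this network needs to realize all permutations.

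The problem of finding $d(k,n)$ goes back to Stone \cite{St} and Bene\v{s} \cite{Be2}. One has $d(k,n)\ge 2n-1$, and the shuffle-exchange conjecture asserted equality. Parker \cite{Pa} proved $d(2,n)\le3n$ in 1980. Later work changed the additive constant \cite{VR,LT}, and a claimed proof of the binary conjecture was refuted in \cite{BHL}. For $k\ge3$ the best bound in the literature is $3n-3$; see \cite{Ch} for a survey. Chojecki \cite{Ch} showed that $d(k,3)=6$ for all $k\ge3$, and asked whether $3n-3$ is always the true value for $k\geq 3$. We show that for large alphabets it is too large by a linear amount.

\medskip
\noindent\textbf{Theorem~\ref{main}.} \textit{For every $n\ge12$ there is a $k_0(n)$ such that for all $k\ge k_0(n)$,}
\[ d(k,n)\le\lceil 7n/3\rceil+4. \]

This bound is less than $3n-3$ for every $n\ge12$. It holds for every permutation, with no packet dropped and no spare capacity, and it closes two thirds of the gap between the leading constants $2$ and $3$. We do not determine whether the constant is $2$, and our method gives nothing for fixed $k$.

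A route is a word which begins with its source and ends with its destination. We choose these words in two phases. First we fix the middle letters, so that the routes are exactly equidistributed when the other new letters are ignored. This phase uses repeated edge coloring, as in Bene\v{s}'s algorithm \cite{Be1} and the proof of $d(k,3)\le6$ in \cite{Ch}. Choosing the other letters is then a design problem, which we solve along the outline of refined absorption, due to Delcourt and Postle \cite{DP2}. We also borrow regularity boosting from Glock, K\"uhn, Lo and Osthus \cite{GKLO}, and the passage from signed to genuine decompositions from Keevash \cite{Ke}.

The absorbers in those papers live in dense hypergraphs. Here only $k^n$ of the $k^{2n}$ source--destination pairs are available, and an adversary chooses them. Our main new tool is a coloring lemma which lets the first phase create, for any permutation, the local structure from which absorbers can be built.

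Section~\ref{defs} restates the problem as a decomposition of a directed graph into cycles. Section~\ref{plans} carries out the first phase. In Section~\ref{moving} we show how to change the remaining letters of a route, and in Section~\ref{absorb} we use this to build absorbers. Section~\ref{routing} completes the proof.

\section{Background and definitions}\label{defs}

Fix $n\ge12$, and put
\[ s=\lceil n/3\rceil+4,\qquad r=n-s,\qquad L=2n+s,\qquad N=k^n,\qquad D=k^{2s}. \]
Then $L=\lceil7n/3\rceil+4$ and $2\le r\le2(s-6)$. Fix a permutation $\pi$ of $\zz_k^n$. A \emph{packet} is a pair $p=(a,b)$ with $b=\pi(a)$. We want to give each packet a word
\[ a\;y\;\xi\;z\;b,\qquad y,z\in\zz_k^s,\quad \xi\in\zz_k^r, \]
of length $L+n$, so that no two of these words agree on any $n$ consecutive positions. The maps from each window of $n$ positions to the next are then $L$ shifts with product $\pi$. We write $a_{>j}$ for $a_{j+1}\cdots a_n$, and similarly for other subwords.

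\begin{definition}[The network]
A \emph{gate} at time $t$, for $1\le t\le L$, is a word on the positions $t+1,\dots,t+n-1$. A \emph{wire} at time $t$, for $1\le t<L$, is a word on the positions $t+1,\dots,t+n$. It is directed from the gate at time $t$ which it contains to the gate at time $t+1$ which it contains. A packet $(a,b)$ is directed from the gate $b_{<n}$ at time $L$ to the gate $a_{>1}$ at time $1$. Wires and packets are called \emph{arcs}.
\end{definition}

The arcs form $L$ \emph{layers} of size $N$. A \emph{path} always runs from time $1$ to time $L$, so it is a word on the positions $2,\dots,L+n-1$. The positions of $y$ and $z$ are \emph{free}. Every wire contains a free position. The \emph{shadow} of a gate, wire or path is obtained by erasing its free letters, and we say that the object lies \emph{above} its shadow. The group $\zz_k^{2s}$ acts on the network by \emph{translating} the free letters. Reversing all words exchanges $a$ with $b$ and $y$ with $z$, so each statement below has a \emph{mirror image}.

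\begin{definition}[Plans and circuits]
A \emph{plan} assigns a word $\xi=\xi(p)$ to each packet, so that for $0\le j\le r$ both maps
\begin{equation}\label{plan}
p\mapsto(a_{>s+j},\xi_{\le j}),\qquad p\mapsto(\xi_{>j},b_{\le j})
\end{equation}
take every value in $\zz_k^r$ exactly $k^s$ times. A \emph{circuit} consists of a packet $p$ and the path of one of the $D$ words $a\,y\,\xi(p)\,z\,b$.
\end{definition}

The paths of the circuits of $p$ have a common shadow, which we call the shadow of $p$. The words \eqref{plan} are its shadow wires at times $s+j$ and $n+s+j$. Thus every shadow wire is used by exactly as many packets as there are wires above it; before time $s$ and after time $2n$ this is automatic. It follows that every arc lies in exactly $D$ circuits. \emph{It suffices to find a plan and a partition of the arcs into circuits.}

We identify sets and lists of arcs with vectors indexed by the arcs. A real vector is \emph{balanced} if it is a circulation and, for each shadow wire, its sum over the wires above it equals its sum over the packets which use it. Circuits are balanced, and so is the set of all arcs.

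Throughout, $k$ is large and implied constants depend only on $n$. The letter $\lambda$ denotes a quantity $(\log k)^{O(1)}$, which may change from one occurrence to the next. A random object is \emph{diffuse} if it takes each value with probability at most $\lambda/k$. A random arc is \emph{flat} if its law is at most $\lambda$ times the uniform law on its layer. Flat shadow wires and flat circuits are defined in the same way. An event holds \emph{with overwhelming probability} if it fails with probability $k^{-\omega(1)}$.

We use the Chernoff and Janson inequalities \cite{JLR}, including the following adapted form of the first. If successive random terms lie in $[0,m]$ and their conditional means sum to at most $\mu$, then their sum exceeds $x\ge6\mu$ with probability at most $2^{-x/m}$. We also need one theorem on hypergraph matchings.

\begin{theorem}[Delcourt and Postle {\cite{DP1}, \cite[Theorem 2.8]{DP2}}]\label{nibble}
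For all $\ell\ge2$ and $\beta\in(0,1)$ there is an $\alpha>0$ such that the following holds for large $\Delta$. Let $A$ and $X$ be disjoint sets. Let $G_1$ be an $\ell$-uniform hypergraph on $A$, with all degrees between $(1-\Delta^{-\beta})\Delta$ and $\Delta$. Let $G_2$ be an $\ell$-uniform hypergraph on $A\cup X$ whose edges each meet $A$ exactly once, with degrees at least $\Delta^{1-\alpha}$ on $A$ and at most $\Delta$ on $X$. If any two vertices lie in at most $\Delta^{1-\beta}$ edges of $G_1\cup G_2$, then $G_1\cup G_2$ has a matching which covers $A$.
\end{theorem}

\section{Choosing a plan}\label{plans}

For $1\le j\le r$, a \emph{$j$-fork} is an ordered pair of packets $(p,q)$ with the same $a_{>1}$, the same $\xi_{<j}$, and different letters $\xi_j$. Their shadows agree up to the gate at time $s+j$, and part there. The \emph{type} of the fork is $(a_{>s+j},\xi_{<j},\xi_j(p),\xi_j(q))$.

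\begin{theorem}\label{goodplan}
There is a plan with the following properties and their mirror images.
\begin{enumerate}[(P1)]
\item For a uniformly random packet with given $a_{>1}$, the letter $\xi_1$ is diffuse.
\item For $1\le j\le r$, at most $\lambda k^{s-1}$ packets have a given value of $(a_{\ge s+j},\xi_{\le j})$.
\item There is a family of forks which uses each packet at most twice and has at least $k^{s-1}/\lambda$ members of each type. In a uniformly random $j$-fork of a given type from this family, $a_{s+j}$ is diffuse. If $j<r$, then so are $\xi_{j+1}(p)$ and $\xi_{j+1}(q)$.
\end{enumerate}
\end{theorem}

Each letter of $\xi$ will be an edge coloring of a bipartite multigraph. To create forks, we must keep prescribed pairs of edges together. In the next lemma, it is essential that the error is relative to $S$, however small $S$ is.

\begin{lemma}\label{color}
Let $\mathcal P$ and $\mathcal Q$ be partitions of a finite set, with all cell sizes divisible by $k^4$. Let $S$ be a union of cells of $\mathcal P$. Suppose that some disjoint pairs in $S$ are each marked ``equal'' or ``unequal''. Then there is a $k$-coloring which is equidistributed on every cell and violates $O(|S|/\sqrt k)$ marks.
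\end{lemma}

\begin{proof}
Regard the cells as the vertices of a bipartite multigraph, and the elements as its edges. Splitting the vertices into vertices of degree $k$ and applying K\"onig's theorem gives an equidistributed coloring. Take one with the fewest violations.

Consider the subgraph formed by two of the colors. Its degrees are divisible by $2k^3$, and it contains a set $S'$ of $2|S|/k$ edges of $S$. Recoloring it with the same two colors only affects the marks on pairs inside $S'$. We find an equidistributed recoloring which violates $O(|S'|k^{-3/2})$ of these. The lemma follows from minimality, by summing over the pairs of colors.

Detach the edges of $S'$ from their ends in $\mathcal P$, and join the loose ends in twos at new vertices of degree $2$, so that marked pairs inside $S'$ are joined. In any component of the resulting graph, the number of edges of $S'$ is the sum of the degrees in $\mathcal Q$ minus the sum of the remaining degrees in $\mathcal P$. So it is either $0$ or at least $2k^3$.

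Take an Eulerian tour of each component. If the component avoids $S'$, it is bipartite, and we color its tour alternately by $\pm1$. Cut the other tours at new vertices into trails, each containing $\Theta(k^{3/2})$ edges of $S'$. Give each trail $T$ a coloring $\chi_T$ by $\pm1$ which alternates at the original vertices and obeys the marks at its interior new vertices. Then $\chi_T$ has sum zero on every cell, except possibly the cells of $\mathcal P$ inside $S$. There are at most $|S'|/(2k^3)$ of these.

We now round, in the manner of Beck and Fiala \cite{BF}. Consider the polytope of vectors $(u_T)$ with entries in $[-1,1]$ for which $\sum u_T\chi_T$ has sum zero on those cells too. It contains $0$. At a vertex of this polytope, at most $|S'|/(2k^3)$ entries differ from $\pm1$. The graph is bipartite with even degrees, so by total unimodularity we can round $\sum u_T\chi_T$ to a coloring by $\pm1$, keeping all cell sums zero and all entries $\pm1$ unchanged. A mark can be violated only at a cut, or on a trail with $|u_T|<1$. Each case accounts for $O(|S'|k^{-3/2})$ marks.
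\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{goodplan}}]
The packets form a $k$-regular bipartite multigraph between the gates at times $1$ and $L$. Split it into $\lfloor k/2\rfloor$ regular \emph{parts} of degree $2$ and at most one of degree $1$. Write $r=r_1+r_2$ with $1\le r_1,r_2\le s-6$.

In a part of degree $m$, we use Lemma~\ref{color} to give each packet the letters
\[ \omega_1,\ \omega_2,\ \xi_1,\dots,\xi_{r_1},\qquad\text{and then}\qquad \xi_r,\ \xi_{r-1},\dots,\xi_{r_1+1}, \]
in this order. The cells are always determined by the letters already assigned, together with the following data. For a letter of the first group, $\mathcal P$ uses $a_{>s}$ and $\mathcal Q$ uses $b_{\le r}$. For a letter $\xi_j$ of the second group, $\mathcal P$ uses $a_{>s+r_1}$ and $\mathcal Q$ uses $b_{<j}$. By induction, the cells for the $i$th letter of the first group have size $mk^{s-i}$. For $\xi_j$ in the second group, they have sizes $mk^{s-3-r+j}$ and $mk^{s-2-r_1}$. All these sizes are divisible by $k^4$.

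A \emph{zone} is the set of packets in one part with given $\omega_1,\omega_2$. On each zone, the words
\[ (a_{>s},\xi_{\le r_1}),\qquad (a_{>s+r_1},\xi),\qquad (\xi_{\le r_1},\xi_{>j},b_{\le j})\quad(r_1\le j\le r) \]
are equidistributed. Each word in \eqref{plan} is contained in one of these. Hence each map in \eqref{plan} takes every value $mk^{s-3}$ times on every zone. The same is true in a part where we use the mirror image of this procedure. So we obtain a plan, whatever marks we use.

Next we choose the marks. Fix $j$, and call the set of packets with a given $a_{>s+j}$ a \emph{block}. In a part of degree $2$, call the two packets with the same $a_{>1}$ \emph{mates}. Let $S$ be the intersection of the part with a union of blocks. Mark the mates in $S$ ``equal'' for $\omega_1,\omega_2,\xi_1,\dots,\xi_{j-1}$ and ``unequal'' for $\xi_j$. At each of these steps $S$ is a union of cells of $\mathcal P$, since a letter of the second group is marked only if $j>r_1$. Therefore all but a fraction $o(1)$ of the pairs of mates in $S$ become $j$-forks within a zone.

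Set aside $\lfloor\log_2N\rfloor+1$ batches of parts for each $j$, and as many for the mirror image, with at least $k/\lambda$ parts in each batch. A block is \emph{served} by a batch if at least half of its pairs of mates in that batch become $j$-forks within a zone. In each batch, let $S$ come from the blocks not yet served. At least half of them are then served, so eventually all are. Thus every block contains at least $k^{s+j}/\lambda$ such $j$-forks. We take these forks, in both orders, as our family.

Finally, for each zone and each position of $\xi$, apply an independent uniformly random permutation to the alphabet. This preserves the equidistribution in each zone, and it preserves forks. The expected number of $j$-forks of a given type is at least $k^{s+j}/(\lambda k^{j+1})$. If we also prescribe $a_{s+j}$, $\xi_{j+1}(p)$ or $\xi_{j+1}(q)$, it is $O(k^{s-2})$. The expected count in (P2) is $k^{s-1}$. One zone contributes at most $2k^{s-3}$ to any of these counts. The number of packets with given $a_{>1}$ and $\xi_1$ has mean $1$, and one zone contributes at most $2$ to it. By the Chernoff bounds, (P1)--(P3) and their mirror images hold with overwhelming probability.
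\end{proof}

Fix such a plan. From now on, forks are taken from the family in (P3).

\begin{lemma}\label{codeg}
In a uniformly random circuit through a given arc $f$, the arc $f'$ in any other layer is diffuse.
\end{lemma}

\begin{proof}
This is clear if $f'$ has a free position which $f$ lacks. If $f'$ is the packet, it is uniform among at least $k$ packets. In the remaining cases $f$ and $f'$ are wires, at times $t$ and $t'$ which are both at most $n$ or both at least $n+s$. By symmetry, assume the former. If $t'<t$, then $f'$ contains $a_t$, which is uniform if $t\le s$ and diffuse by (P2) otherwise. If $t'>t$, then $t\ge s$ and $f'$ contains $\xi_{t-s+1}$, which is diffuse by (P2).
\end{proof}

\section{Moving a path}\label{moving}

Most paths do not have the shadow of any packet. We show that the free letters of an arbitrary path can nevertheless be changed with the help of a bounded number of circuits.

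\begin{lemma}\label{move}
Let $P$ and $P'$ be paths with the same shadow, and with free letters $(y,z)$ and $(y',z)$. There are random lists $H$ and $H'$ of $2^{r+1}-1$ circuits, on the same packets, such that
\begin{equation}\label{trade} P+H=P'+H'. \end{equation}
The construction commutes with translations and has the following properties.
\begin{enumerate}[(a)]
\item If $P$ is random and its shadow wires are flat, then each packet of $H$ is flat.
\item The list $H$ contains the wires of $P'$ at times less than $n+s$, which we call the \emph{target wires}. Every other arc of $H$ is diffuse.
\item If $y$ and $y'$ differ in every position, then the circuits of $H$ are disjoint with probability at least $1-\lambda/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build a list of signed shadow paths. At each stage its members are matched into \emph{couples}, each with an old and a new member of opposite signs. After stage $j$, the members of a couple have the same shadow wire at time $s+j$.

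\emph{Stage $0$.} Choose a uniformly random packet $h$ with the same $a_{>1}$ as $P$. The only couple is $(P,h)$, with $P$ old and negative. These two shadows agree at all times up to $s$.

\emph{Stage $j$, for $1\le j\le r$.} Treat the couples $(v,w)$ one at a time. Both members pass through the same shadow gate at time $s+j$. Choose a uniformly random $j$-fork $(p,q)$ at this gate with $\xi_j(p)=\xi_j(v)$ and $\xi_j(q)=\xi_j(w)$. In the \emph{degenerate} case $\xi_j(v)=\xi_j(w)$, let $p=q$ be a uniformly random packet using the shadow wire of $v$ at time $s+j$. Replace $(v,w)$ by the couples $(v,p)$ and $(w,q)$, in which $p$ and $q$ are new.

The packets $p$ and $q$ have opposite signs and agree before time $s+j$. So at each time $t\le n$, the final list splits into pairs with opposite signs and equal shadow wires. These pairs are the couples of that time and the forks of later stages.

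The two members of a final couple have the same $\xi$. Give them a common word $z_{<s}$. For the couple of $P$ use that of $P$, and for the others choose it uniformly at random. Give each packet an independent uniform letter $z_s$. To form $H$, give the negative packets the word $y$ and the positive packets the word $y'$. To form $H'$, do the opposite. Then \eqref{trade} holds at times $t\le n$ by the pairing above. It holds for $n<t<n+s$ by the pairing into final couples, and later wires do not involve $y$.

By (P1)--(P3), the letter $\xi_{j+1}$ of a packet chosen at stage $j<r$ is diffuse, given all the choices made before that packet was drawn. This has two consequences. First, a degenerate case occurs with probability at most $\lambda/k$. Second, if the old member $v$ of a couple has flat shadow wires, then each type is requested for that couple with probability at most $\lambda k^{-r-1}$. Each type offers at least $k^{s-1}/\lambda$ choices, so each packet is chosen with probability at most $\lambda k^{-n}$. A flat packet has flat shadow wires, and $h$ is flat under the hypothesis of (a). So (a) follows by induction.

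Now consider the shadow wires of the pairs at a time $t\le n$, other than the pair of $P$. Each belongs either to a fork of a stage $j$ with $s+j>t$, or to an old member chosen at a stage $j$ with $s+j<t$. In the first case it contains the fork's letter $a_{s+j}$, and in the second it contains the member's letter $\xi_{j+1}$. So it is diffuse given the earlier choices. Two old members from the same nondegenerate fork differ in $\xi_j$. Hence the pairs have distinct shadow wires, with probability at least $1-\lambda/k$. Each pair gives $H$ at most two wires, one using $y$ and one using $y'$.

The wires at times $n<t<n+s$ contain all of $\xi$, so the same conclusions hold for them. The later wires contain the independent letters $z_s$. The packets are diffuse given the earlier choices. This proves (b) and (c).
\end{proof}

If $P$ and $P'$ are any two paths with the same shadow, we \emph{move} $P$ to $P'$ by changing $y$ with Lemma~\ref{move}, and then changing $z$ with its mirror image. Combining the lists gives an identity \eqref{trade} again. The circuits of a packet form a single orbit under translation, so part (a) has the following consequence.
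\begin{equation}\label{flat}
\parbox{0.85\textwidth}{If the law of $(P,P')$ is translation invariant and the shadow wires of $P$ are flat, then every circuit of $H$ and $H'$ is flat.}
\end{equation}

\begin{lemma}\label{fractional}
Every balanced vector $\varphi$ can be written as $\sum_C g(C)\,C$, where $C$ ranges over the circuits and $|g(C)|\le\lambda\|\varphi\|_\infty/D$.
\end{lemma}

\begin{proof}
For each packet $p$, subtract $\varphi(p)/D$ times each circuit of $p$. This at most doubles the norm, so we may assume that $\varphi$ vanishes on packets. Then $\varphi$ has sum zero above each shadow wire.

Let $v$ range over the wires and the gates at times $2,\dots,L-1$. Put $c(v)=\varphi(v)$ for a wire, and let $-c(v)$ be the flow through $v$ for a gate. Let $P_v$ be a uniformly random path through $v$. Then
\[ \varphi=\sum_v c(v)\,\ee P_v, \]
because the random segments leading into and out of each gate cancel. Let $P_v'$ be $P_v$ with all its free letters resampled. The vector $\ee P'_v$ depends only on the shadow of $v$, so $\sum_vc(v)\,\ee P_v'=0$. Moving $P_v$ to $P'_v$ gives
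\[ \varphi=\sum_v c(v)\,\ee(H'_v-H_v). \]
At each time there are $N$ wires with $|c(v)|\le\|\varphi\|_\infty$, and $N/k$ gates with $|c(v)|\le k\|\varphi\|_\infty$. If $v$ is uniform among either, then \eqref{flat} applies. Since there are $ND$ circuits, each has a coefficient of size at most $\lambda\|\varphi\|_\infty/D$.
\end{proof}

\section{Absorbing a sparse set}\label{absorb}

Let $\theta=k^{-\gamma}$, where $0<\gamma\le1/2$ is a constant to be chosen later. A \emph{test} is a nonnegative function $\tau$ on the arcs with sum at most $1$ and maximum at most $1/k$. A random set $U$ of arcs is \emph{sparse} if, for every test $\tau$ fixed in advance, $\tau(U)\le\lambda\theta$ with overwhelming probability, uniformly in $\tau$. All constructions in this section are allowed to fail with probability $k^{-\omega(1)}$.

\begin{theorem}\label{omni}
Let $X$ be a sparse disjoint union of circuits. There is a sparse set $Z$, disjoint from $X$, such that $Z\cup F$ is a disjoint union of circuits for every balanced set $F\subseteq X$.
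\end{theorem}

The proof uses three lemmas. The first places many small random structures disjointly, and the second absorbs one bounded balanced set. The third will let us break every $F$ into bounded sets from a short list.

A \emph{rule} assigns to each arc $e$ of one layer a random arc of some fixed layer, with law $K(e,\cdot)$. It is \emph{spread} if the output is diffuse for each $e$, and is flat when $e$ is uniform. The rows and columns of $K$ are then tests, up to a factor $\lambda$. By Lemma~\ref{codeg}, passing from $e$ to another arc of a random circuit through $e$ is a spread rule. We will use only $O(1)$ rules, all fixed in advance.

\begin{lemma}\label{plant}
Let $U$ be sparse. Suppose we are given a collection of random lists, each of $O(1)$ arcs. Suppose that each entry has the law obtained by applying a spread rule to some arc of $U$, its \emph{root}, and that each arc is the root of at most $\lambda$ entries.
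\begin{enumerate}[(a)]
\item If the lists are sampled independently, then their union is sparse, and no arc occurs more than $\lambda$ times.
\item If each list has distinct entries with probability $1-o(1)$, then we can choose outcomes with sparse union in which all entries are distinct and outside $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $U$ has weight at most $\lambda\theta$ in each of the $k^{O(1)}$ rows and columns of the rules. The columns show that, for every arc $f$, the probabilities that the various entries equal $f$ sum to at most $\lambda\theta$. Part (a) follows from the Chernoff bound.

For (b), sample the lists in turn, conditioning each on having distinct, unused entries. Here $U$ counts as used. Stop if the used arcs have weight more than $\sqrt\theta$ in some row. Until then, each conditioning event has probability at least $1/2$. So the weights added to any test are $O(1/k)$ each, and their conditional means sum to at most $\lambda\theta$. Their total is at most $\lambda\theta$, except with probability $\exp(-\Omega(\theta k))$. Applied to the rows, this also shows that we do not stop.
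\end{proof}

When we apply part (b), we say that we \emph{plant} the lists.

\begin{lemma}\label{local}
Let $Y$ be a balanced set of $O(1)$ arcs. There is a random list $B$ of $O(1)$ circuits such that $Y+B$ is always a sum of circuits. The arcs of $B$ are distinct with probability $1-o(1)$, and each has the law obtained by applying a spread rule to an arc of $Y$.
\end{lemma}

\begin{proof}
At each gate at times $2,\dots,L-1$, pair the incoming wires of $Y$ with the outgoing ones. Call each pair a \emph{joint}. For each joint $\nu$, choose an independent uniformly random circuit $C_\nu$ through its gate. Extend each wire $e$ of $Y$ to a path $P_e$, using the initial segment of the circuit at its tail joint and the final segment of the circuit at its head joint, where these joints exist. The paths $P_e$ use exactly the wires of $Y+\sum C_\nu$. We now make two rounds of moves.

\emph{Round 1.} Choose an independent uniformly random circuit $R_p$ of each packet $p\in Y$. Since $Y$ is balanced, there is a shadow-preserving bijection $e\mapsto e^*$ from the wires of $Y$ to the list of wires of the $R_p$. We fix it independently of the random choices. Move $P_e$ to a uniformly random path $P_e^*$ through $e^*$ with the same shadow.

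Remove the wires of the $R_p$ from the paths $P^*_e$. Whenever $e^*$ and $f^*$ are consecutive on some $R_p$, join the remaining initial segment of $P_f^*$ to the remaining final segment of $P_e^*$, at their common gate. This arranges all the remaining wires into paths $Q$. The shadow of each $Q$ follows some $C_\nu$ up to its \emph{junction}, and some $C_\mu$ afterwards. Every joint occurs once as $\nu$ and once as $\mu$.

\emph{Round 2.} For each shadow gate which occurs as a junction, choose one uniformly random gate above it. Move each $Q$ to a uniformly random path $Q^*$ with the same shadow through the gate chosen for its junction. At these gates, rejoin the initial and final segments which belong to the same joint. We obtain one path with the shadow of each $C_\nu$. Together with the packet of $C_\nu$, it is a circuit.

Let $B$ consist of the $C_\nu$ and the lists $H$ of all the moves. By \eqref{trade}, $Y+B$ is the sum of the $R_p$, the circuits just formed, and the lists $H'$.

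The law of $(P_e,P_e^*)$ depends only on $e$. The law of $(Q,Q^*)$ depends only on the shadow of the junction and on whether $\nu=\mu$, so we may take a wire of $\nu$ as its root. We do the same for $C_\nu$. If the root is uniform in its layer, then $C_\nu$ is uniform and \eqref{flat} applies to the moves, so all arcs of $B$ are flat. For a fixed root, the arcs of $C_\nu$ are diffuse, since its outgoing wire at the gate is uniform and Lemma~\ref{codeg} applies. In each move the new free letters are uniform and independent of the old path. So the target wires are diffuse, and the other arcs are diffuse by Lemma~\ref{move}(b). Thus the rules are spread.

It remains to show that two given arcs of $B$ coincide with probability $o(1)$. The $C_\nu$ are independent. Given all the paths, the applications of Lemma~\ref{move} are independent, so parts (b) and (c) of that lemma handle all their arcs except the target wires. A target wire contains a new free letter, which separates it from the $C_\nu$ and from the target wires of an earlier round.

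So consider two target wires of the same round, at the same time. If one comes from changing $y$ and the other from changing $z$, then the first has an old letter $z_1$ and the second has an independent new one. Otherwise they belong to different paths and have new letters in a common position. These letters are independent unless the two paths use the same $R_p$ in Round 1, or the same gate in Round 2.

In that last case, call the positions of $e$, or of the junction, the \emph{anchor} of the path. At least one of the two wires does not lie within its anchor. It therefore contains a position adjacent to the anchor, or a free position outside it. Its letter there is uniform. Indeed, it is either a free letter chosen for this path alone, or a letter of some $C_\nu$ which is adjacent to the gate of $\nu$ or is free and outside that gate. This letter is independent of the other wire, because at any given time each $C_\nu$ contributes to only one path. So the wires agree with probability at most $1/k$.
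\end{proof}

In the next lemma, a \emph{flow} on a set $V$ is an antisymmetric function $V\times V\to\zz$. A \emph{triangle} is a unit flow around three elements.

\begin{lemma}\label{cube}
Let $V$ be a set of size $k^{O(1)}$.
\begin{enumerate}[(a)]
\item There is a graph on $V$, of maximum degree at most $\lambda$, with the following property. Every integer vector on $V$ with sum zero and entries bounded by $\lambda$ is the net outflow of a flow on this graph with entries bounded by $\lambda$.
\item For every graph $G$ on $V$ of maximum degree at most $\lambda$, there is a list of triangles, using each vertex at most $\lambda$ times, with the following property. Every integer circulation on $G$ with entries bounded by $\lambda$ is an integer combination of these triangles, with coefficients bounded by $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $V$ in the smallest possible cube $\{0,1\}^m$, and take a retraction of the cube onto $V$ which is at most two-to-one. It suffices to work in the cube and then apply the retraction. By Bene\v{s}'s theorem \cite{Be1}, every permutation of the cube is a product of at most $2m$ permutations, each changing only one coordinate. A collection of pairs which uses each vertex at most $\lambda$ times splits into $\lambda$ matchings. So these pairs can be joined by walks of length at most $2m$ which together visit each vertex at most $\lambda$ times. Pairing units of supply with units of demand proves (a).

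For (b), choose such a walk for each edge of $G$, and triangulate the closed walk it forms with that edge. This reduces the problem to an integer circulation $\Phi$ on the cube, with entries bounded by some integer $M\le\lambda$. We claim that $\Phi$ is an integer combination of square faces with coefficients bounded by $2M$. This suffices, since a square is a sum of two triangles.

Let $\Phi_0$ and $\Phi_1$ be the restrictions of $\Phi$ to two opposite facets. Identifying the facets, $\Phi_0+\Phi_1$ is a circulation bounded by $2M$. Round half of it to an integer circulation. This writes it as $\Psi_0+\Psi_1$, where both terms are integer circulations bounded by $M$. Add to $\Phi$ the squares between the two facets, with coefficients $\Psi_0-\Phi_0$. The restrictions become $\Psi_0$ and $\Psi_1$, and by conservation no flow remains between the facets. The claim follows by induction in each facet.
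\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{omni}}]
We first construct a list of \emph{tiles}. Each tile is a balanced sum of $O(1)$ terms $\pm f$, where $f$ is an arc. The arcs which occur will form a sparse set, and each will occur at most $\lambda$ times. Every balanced $F\subseteq X$ will be an integer combination of tiles, with coefficients bounded by $\lambda$.

The circuits which make up $X$ are tiles. Subtract from $F$ those whose packets lie in $F$. This leaves a circulation $\Phi$ on the wires of $X$, with entries $0,\pm1$, and with sum zero above each shadow wire.

Give each wire $w$ of $X$ two \emph{ports} $w^-$ and $w^+$, located at its tail and head. For ports $i,j$ at gates with the same shadow, we define a \emph{connector} $c(i,j)=-c(j,i)$. It is zero if the gates are equal. Otherwise, extend both gates up to time $L$ by the same uniformly random letters, and subtract the second walk from the first. The walks end at the same gate and have the same shadow. So $c(i,j)$ carries a unit of flow from the gate of $i$ to the gate of $j$, and has sum zero above each shadow wire.

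Apply Lemma~\ref{cube}(a) to the wires of $X$ above each shadow wire. For every edge $ww'$ of the resulting graphs, take the tile
\[ w+c(w^+,w'^+)-w'+c(w'^-,w^-). \]
Subtracting a combination of these tiles turns $\Phi$ into $\sum_{\{i,j\}}\psi(i,j)\,c(i,j)$. Here $\psi$ is a flow bounded by $\lambda$ on a graph of ports, which has maximum degree at most $\lambda$ and does not depend on $F$. Since $\Phi$ and the tiles are circulations, $\psi$ has total net outflow zero from the ports at each gate. Apply Lemma~\ref{cube}(a) to the ports at each gate. This lets us make $\psi$ a circulation, on a larger fixed graph, by adding flow only along zero connectors. Finally, apply Lemma~\ref{cube}(b) to the ports above each shadow gate. For each triangle $ijl$, take the tile $c(i,j)+c(j,l)+c(l,i)$. These tiles express what remains of $F$.

Each port lies in at most $\lambda$ of the connectors used. Each wire of a connector arises from the wire of a port by a spread rule. So by Lemma~\ref{plant}(a), the tiles have the required properties.

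Next we replace signed arcs by sets of arcs. A \emph{copy} of $\pm f$ is a set $T$ of arcs such that $T\mp f$ is balanced. To obtain a copy of $-f$, plant the other arcs of a random circuit through $f$. To obtain a copy of $+f$, first plant an auxiliary copy of $-f$, and then take the union of newly planted copies of $-f'$ over its arcs $f'$. Each arc $f\in X$ also counts as a copy of $+f$.

List each tile and its negative $\lambda$ times, enough for all the coefficients above. Plant a separate copy of each term of each entry in this list. A \emph{piece} is either the union of the copies for one entry, or the union of a copy of some $+f$ and a copy of $-f$. The auxiliary copies are not used in pieces. Pieces are balanced sets of size $O(1)$, and each arc lies in at most $\lambda$ pieces. So we can plant the list $B_Y$ of Lemma~\ref{local} for every piece $Y$. Both $B_Y$ and $Y\cup B_Y$ are then disjoint unions of circuits.

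Let $Z$ be the union of all the $B_Y$ and all the copies for the entries. It is sparse, since we applied Lemma~\ref{plant} a bounded number of times. Given a balanced $F\subseteq X$, select entries with sum $-F$. Among the arcs of $F$ and the copies for the selected entries, there are equally many copies of $+f$ and $-f$, for every $f$. Pair them off into pieces. The copies for each unselected entry form a piece as well. We have partitioned $F$ and all the copies in $Z$ into pieces. Decompose $Y\cup B_Y$ into circuits for these pieces, and $B_Y$ alone for all the others.
\end{proof}

\section{Routing a permutation}\label{routing}

\begin{theorem}\label{main}
For every $n\ge12$ there is a $k_0(n)$ such that $d(k,n)\le\lceil7n/3\rceil+4$ for all $k\ge k_0(n)$.
\end{theorem}

To apply Theorem~\ref{nibble}, we need to restore regularity after a sparse set has been removed.

\begin{lemma}\label{boost}
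Let $U$ be a sparse balanced set, and let $A$ be its complement. With overwhelming probability, the circuits contained in $A$ can be given weights $(1+o(1))/D$ which sum to $1$ at every arc of $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{codeg} and sparseness, at most $\lambda\theta D$ of the circuits through any arc of $A$ meet $U$. Start with weight $1/D$ on every circuit contained in $A$. Let $\varphi$ be the vector $A$ minus the weighted sum of circuits. It is balanced, it is supported on $A$, and $\|\varphi\|_\infty\le\lambda\theta$.

Express $\varphi$ as in Lemma~\ref{fractional}, and add to our weights the coefficients of those circuits which lie in $A$. The new error is again balanced and supported on $A$. There it equals the contribution of the omitted circuits, so its norm is at most $\lambda\theta\|\varphi\|_\infty$. Repeat this step indefinitely. The error tends to zero, and each weight changes by at most $\lambda\theta/D$ in total.
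\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Given $\pi$, take the plan of Theorem~\ref{goodplan}. Let $\alpha$ come from Theorem~\ref{nibble} with $\ell=L$ and $\beta=1/(4s)$. We may assume that $\alpha\le1/2$. Put $\theta=k^{-\alpha/L}$.

Let $X_0$ contain each arc independently with probability $\theta$. This set is sparse. For a fixed arc $f$, the number of circuits through $f$ with all other arcs in $X_0$ has mean $D\theta^{L-1}$. By Lemma~\ref{codeg}, each circuit through $f$ shares a second arc with at most $\lambda D/k$ of these circuits. By Janson's inequality, the number is at least half its mean, except with probability $\exp(-k\theta^{L-1}/\lambda)$. So with overwhelming probability this holds for every $f$.

Plant the other arcs of a random circuit through each arc of $X_0$. This gives a sparse disjoint union of circuits $X\supseteq X_0$. Take $Z$ from Theorem~\ref{omni}. The case $F=\emptyset$ shows that $Z$ is balanced. Let $A$ be the complement of $X\cup Z$, and fix an outcome for which all of the above and the conclusion of Lemma~\ref{boost} hold.

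Form a hypergraph $G_1$ on $A$ by keeping each circuit in $A$ independently, with probability $D/2$ times its weight. Form $G_2$ by keeping, with probability $1/4$, each circuit with one arc in $A$ and the others in $X$. Put $\Delta=D/2+D^{2/3}$. By the Chernoff bounds, we may assume that all degrees in $G_1$ lie between $\Delta-2D^{2/3}$ and $\Delta$. We may also assume that the degrees in $G_2$ are at most $\Delta$ on $X$, and at least
\[ D\theta^{L-1}/16\ge\Delta^{1-\alpha} \]
on $A$. Any two arcs lie in at most $\lambda D/k\le\Delta^{1-\beta}$ circuits.

Theorem~\ref{nibble} now gives disjoint circuits in $A\cup X$ which cover $A$. Let $F\subseteq X$ be the set of arcs they leave uncovered. It is obtained from the set of all arcs by removing $Z$ and some circuits, so it is balanced. By Theorem~\ref{omni}, $Z\cup F$ is a disjoint union of circuits. All the arcs are therefore partitioned into circuits, and $\pi$ is a product of $L=\lceil7n/3\rceil+4$ shifts. None of our estimates depends on $\pi$, so the theorem follows.
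\end{proof}

\end{document}
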